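# Real spectral triples on crossed products: nonpositively curved groups and a rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin and Dąbrowski lifted real spectral triples satisfying the first order condition from $A$ to $A\rtimes_rG$, when $G$ is finite-by-cyclic and commutes with the Dirac operator. We do this for every group acting properly and cocompactly on a $d$-dimensional Hadamard manifold, without assuming invariance of the Dirac operator. The KO-dimension rises by $d$, and we identify the K-homology class. For virtually abelian groups and invariant Dirac operators we also lift summability, finiteness and orientation. Conversely, for isometric actions on closed manifolds, we show that summability, finiteness and the first order condition force a finitely generated group to be virtually abelian.

## 1. Introduction

### Definitions

Algebras are unital and separable, groups are countable, and the representation in a spectral triple is faithful.

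A Hilbert space has *type* $n$ if it carries an antiunitary $J$ and, for even $n$, a grading $\gamma$, with $J^2=\varepsilon$ and $J\gamma=\varepsilon''\gamma J$ as follows.

| $n \bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\varepsilon$ | + | + | − | − | − | − | + | + |
| $\varepsilon'$ | + | − | + | + | + | − | + | + |
| $\varepsilon''$ | + | | − | | + | | − | |

For odd $n$ we put $\gamma=1$ and count every operator as both even and odd. Write
$$T^\sharp=\varepsilon'JTJ^{-1},\qquad b^\circ=Jb^*J^{-1}.$$
A spectral triple $(\mathcal A,H,D)$ on a space of type $n$ is *real of KO-dimension $n$* if $D^\sharp=D$ and $[a,b^\circ]=0$ for $a,b\in\mathcal A$. It is *first order* if also $[[D,a],b^\circ]=0$. It is *$p$-summable* if $(1+D^2)^{-p/2}$ is trace class.

Let $\alpha$ be an action of $G$ on $A=\overline{\mathcal A}$ that preserves $\mathcal A$. We call the real triple *equivariant* if $\alpha$ is implemented by a unitary representation $u$ that commutes with $J$ and $\gamma$, preserves $\operatorname{Dom}D$, and satisfies
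$$[D,u_g]\ \text{is bounded for each }g,\qquad \sup_g\|[D,\alpha_g(a)]\|<\infty\ \text{ for each }a\in\mathcal A. \tag{1}$$
It is *invariant* if $[D,u_g]=0$, in which case (1) is automatic.

An *orientation* is a Hochschild cycle $w=\sum(a_0\otimes b)\otimes a_1\otimes\dots\otimes a_n$ with coefficients in $\mathcal A\otimes\mathcal A^{\rm op}$ such that
$$\pi_D(w):=\sum a_0b^\circ[D,a_1]\cdots[D,a_n]=\gamma.$$
It is *strong* if all $b=1$. As in [RD], the Hochschild boundary and the group act only on the entries $a_i$.

A real triple on a C\*-algebra $B$ is of *finite type* for a tracial state $\tau$ if its Hilbert space is $QL^2(B,\tau)^N$ for some projection $Q\in M_N(B)$, the operator $b^\circ$ is right multiplication by $b$, and the left action preserves $QB^N$. This is a weak form of Connes' finiteness axiom [C2]. On a crossed product we always take $\tau(\sum a_gg)=\tau_A(a_e)$, with $\tau_A$ a $G$-invariant tracial state.

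### Known results

Hawkins, Skalski, White and Zacharias [HSWZ], extending [BMR], construct a spectral triple on $A\rtimes_rG$ from a triple on $A$ and a scalar or matrix-valued weight on $G$. Extensions treat twisted crossed products [AGIR] and non-equicontinuous $\mathbb Z^d$-actions [L]. Emerson [E] and Deeley, Goffeng and Lorenzo [DGL] construct triples from Kasparov's dual Dirac element.

For real structures, the best general result I know is that of Rubin and Dąbrowski [RD]. They start from an invariant real triple and a proper, translation bounded weight $l:G\to\mathbb R$ with $l(g^{-1})=-l(g)$. They obtain a real structure of KO-dimension $n+1$.

They lift the first order condition and orientations when $l$ is a proper homomorphism. This forces $G$ to be finite-by-cyclic, although iterating the construction reaches $\mathbb Z^d$. They also observe that invariance of $D$ is essentially necessary for their formulas.

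On $\ell^2(G)$ with its standard $J$, a scalar weight gives a real first order triple only if it is constant or a homomorphism [BCL]. For word length on free groups, the first order condition holds modulo compact operators [BS].

### New results

Let $G$ act properly, cocompactly and isometrically on a Hadamard manifold $X$ of dimension $d$. Thus $X$ is complete, simply connected and nonpositively curved. Let $(S,c)$ be one of the equivariant Clifford bundles of §2. One always exists, and the spinor bundle can be used if $G$ preserves a spin structure.

Fix $o\in X$ and put $\ell(y)=-\exp_o^{-1}(y^{-1}o)$. The construction of [HSWZ], with the matrix weight $c\circ\ell$, gives
$$D_\ell=\bigoplus_{y\in G}\big(D+c(\ell(y))\big)\quad\text{on }\ell^2(G,H\boxtimes S_o),$$
with the regular representation of $A\rtimes_rG$. Here $\boxtimes$ is the graded product recalled in §2. For $X=\mathbb R$, translations by $l(g)$ and invariant $D$, this is the operator of [RD].

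**Theorem A.** *Every equivariant real spectral triple of KO-dimension $n$ on $A$ gives a real spectral triple $(C_c(G,\mathcal A),\widehat H,\widehat D,\widehat J)$ on $A\rtimes_rG$ with the following properties.*

1. *It has KO-dimension $n+d$ and is equivariant for the dual coaction.*
2. *It is first order if the original triple is.*
3. *$[\widehat D]=[D_\ell]$ in $K^{n+d}(A\rtimes_rG)$.*

This covers surface groups, fundamental groups of all closed nonpositively curved manifolds, and uniform lattices in linear semisimple Lie groups.

The class in (3) is nontrivial in the basic case. For $A=\mathbb C$, $G$ torsion-free and $S$ the spinor bundle, it is up to sign Emerson's Dirac class [E, Theorem 4.14]. That class maps to the class of a point in $K_0(G\backslash X)$, so it has infinite order.

Theorem A goes beyond [RD] even for $G=\mathbb Z$. On $L^2(S^1,\mathbb C^2)$ take $D=-i\,d/d\theta$, let $J$ be complex conjugation, and put $(u\xi)(\theta)=e^{-i\theta\sigma_2}\xi(\theta-\theta_0)$. Then (1) holds. But $u^kDu^{-k}=D+k\sigma_2$, so no bounded perturbation of $D$ is invariant.

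A finitely generated virtually abelian group of rank $d$ acts as above on $X=\mathbb R^d$, with a finite-index subgroup $\Gamma\cong\mathbb Z^d$ acting as a lattice of translations. In this case more is true.

**Theorem B.** *Let $G$ be such a group, and let the real triple on $A$ be invariant. Then $D_\ell$ itself has a real structure satisfying (1) and (2) of Theorem A. Moreover:*

1. *If $D$ is $p$-summable, with $p>0$, then $D_\ell$ is $(p+d)$-summable.*
2. *If the original triple is of finite type for an invariant trace and $u$ preserves $QA^N$, the new triple is of finite type.*
3. *If $G$ preserves the orientation of $\mathbb R^d$, every $G$-invariant orientation lifts to an orientation of degree $n+d$. A strong one lifts to a strong one.*

The next theorem is a converse. It assumes neither a particular form of $D$ and $J$ nor their equivariance for the dual coaction.

**Theorem C.** *Let $G$ be finitely generated. Suppose that $A\rtimes_rG$ has a $p$-summable, first order real spectral triple of finite type, with algebra $C_c(G,\mathcal A)$. Then $G$ has polynomial growth of degree at most $p$. If $\alpha$ factors through a homomorphism from $G$ to a compact Lie group, then $G$ is virtually abelian.*

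The growth bound adapts an idea of Connes [C1]. The main point is the exclusion of nilpotent groups that are not virtually abelian.

**Corollary D.** *Let a finitely generated group $G$ act by isometries, not necessarily faithfully, on a closed Riemannian manifold $Y$. Then $C(Y)\rtimes_rG$ has a finitely summable, first order real triple of finite type with algebra $C_c(G,C^\infty(Y))$ if and only if $G$ is virtually abelian. In particular, this holds for $C_r^*(G)$.*

*Proof.* The isometry group of $Y$ is a compact Lie group, so Theorem C gives necessity. For sufficiency, apply Theorem B to $d+d^*$ on differential forms, with $J$ complex conjugation. ∎

## 2. Products and Clifford bundles

We use the standard product of real structures; see [DD]. For $H_1$ of type $n$ and $H_2$ of type $k$, define $H_1\boxtimes H_2$ and extensions $T^{(i)}$ of odd operators $T$ on $H_i$ as follows.

- **$n$ even.** Use $H_1\otimes H_2$, with $T^{(1)}=T\otimes1$ and $T^{(2)}=\gamma_1\otimes T$. For even $k$, take $\gamma=\gamma_1\otimes\gamma_2$ and $J=J_1\otimes J_2\gamma_2^s$, where $(-1)^s=\varepsilon''(n)$. For odd $k$, take $J=J_1\gamma_1^s\otimes J_2$, where $(-1)^s=\varepsilon'(n+k)$.
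- **$n$ odd and $k$ even.** Exchange the roles of the factors.
- **Both odd.** Use $H_1\otimes H_2\otimes\mathbb C^2$, with $T^{(1)}=T\otimes1\otimes\sigma_1$, $T^{(2)}=1\otimes T\otimes\sigma_2$ and $\gamma=\sigma_3$. Take $J=J_1\otimes J_2\otimes(\sigma\circ\mathrm{cc})$, where cc is complex conjugation. Here $\sigma=1,\sigma_1,\sigma_2,\sigma_3$ for $(n,k)\equiv(3,1),(3,3),(1,1),(1,3)\pmod4$, respectively.

The sign table shows that $H_1\boxtimes H_2$ has type $n+k$ and that $(T^{(i)})^\sharp=(T^\sharp)^{(i)}$. Odd operators from different factors anticommute. Algebra and group representations extend by ordinary tensor products. We usually omit the superscripts.

The spinor module $S_d$ has type $d$, and $\mathrm{Spin}(d)$ commutes with its $J$ and $\gamma$. Clifford multiplication is odd and satisfies
$$c(v)^*=c(v),\qquad c(v)^2=|v|^2,\qquad c(v)^\sharp=-c(v). \tag{2}$$
These are the usual signs for the Dirac operator $-i\sum c(e_j)\nabla_j$. Choose $S\to X$ as follows.

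- If $G$ preserves a spin structure, one may take the spinor bundle.
- If $G$ preserves an orientation, one may take the bundle associated with $S_d\otimes_{\mathbb R}\Sigma$, where $\Sigma$ is the real representation underlying $S_d$. The element $-1\in\mathrm{Spin}(d)$ acts trivially, so this is an $SO(d)$-module. The operators $J,\gamma,c$ act on the first factor.
- Otherwise, induce this module to $O(d)$ and take the associated bundle. On the induced module, $J$ and $\gamma$ act pointwise, and $(c(v)f)(k)=c(k^{-1}v)f(k)$.

In each case $J,\gamma,c$ are parallel and $G$-equivariant, and (2) holds. In the first two cases, $c(e_1)\cdots c(e_d)$ is a nonzero scalar multiple of $\gamma_S$.

## 3. Two-point families

We replace the weight on $G$ by a family of operators indexed by two points of $G$, which the real structure exchanges.

Let $K$ have type $k$ and carry an even covariant representation $(\pi,U)$ of $(A,G)$, with $\pi$ faithful. Assume that $JU_g=U_gJ$ and $[A,A^\circ]=0$. On $\widehat H=\ell^2(G)\otimes K$ put $\widehat\gamma=1\otimes\gamma$ and
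$$(ag)(\delta_y\otimes\xi)=\delta_{gy}\otimes aU_g\xi,\qquad \widehat J(\delta_y\otimes\xi)=\delta_{y^{-1}}\otimes U_y^*J\xi.$$
The unitary
$$W(\delta_y\otimes\xi)=\delta_y\otimes U_y^*\xi \tag{3}$$
turns this representation into the regular one. It is therefore a faithful representation of $A\rtimes_rG$.

**Lemma 1.** *Let $F_{x,y}$, for $x,y\in G$, be odd self-adjoint operators on $K$ with a common domain preserved by $\mathcal A$. Assume:*

- **(F1)** *$U_gF_{x,y}U_g^*=F_{gx,gy}$ and $F_{x,y}^\sharp=F_{y,x}$.*
- **(F2)** *For each $g\in G$ and $a\in\mathcal A$, the operators $F_{e,y}-F_{g,y}$ and $[F_{e,y},a]$ are bounded uniformly in $y$.*
- **(F3)** *$\widehat D=\bigoplus_yF_{e,y}$ has compact resolvent.*

*Then $(C_c(G,\mathcal A),\widehat H,\widehat D,\widehat J)$ is a real triple of KO-dimension $k$, equivariant for the dual coaction. It is first order if, in addition:*

- **(F4)** *The operators in (F2) are independent of $y$ and commute with $A^\circ$.*

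*Proof.* By (F1),
$$[\widehat D,g](\delta_y\otimes\xi)=\delta_{gy}\otimes(F_{e,gy}-F_{g,gy})U_g\xi,\qquad [\widehat D,a]=\bigoplus_y[F_{e,y},a]. \tag{4}$$
So (F2) and (F3) give a spectral triple.

Since $U$ commutes with $J$ and $\gamma$, the signs $\varepsilon,\varepsilon''$ are those of $K$. The identity
$$U_y^*JF_{e,y}=\varepsilon'U_y^*F_{y,e}J=\varepsilon'F_{e,y^{-1}}U_y^*J$$
gives $\widehat D^\sharp=\widehat D$.

Direct substitution gives the right action:
$$g^\circ(\delta_y\otimes\xi)=\delta_{yg}\otimes\xi,\qquad a^\circ(\delta_y\otimes\xi)=\delta_y\otimes\alpha_y(a)^\circ\xi. \tag{5}$$
These operators commute with the left action of $G$. They also commute with $1\otimes T$ whenever $T$ commutes with $A^\circ$. Hence the left and right actions commute. Under (F4), the same observation and (4) give the first order condition.

Finally, let $K_y=\delta_y\otimes K$. Then $ag$ maps $K_y$ into $K_{gy}$, the operators $\widehat D$ and $\widehat\gamma$ preserve $K_y$, and $\widehat JK_y=K_{y^{-1}}$. This is equivariance for the dual coaction. ∎

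The real structure theorem of [RD] quoted above follows by taking $K=H\boxtimes S_1$ and $F_{x,y}=D+c(l(x^{-1}y))$.

## 4. Proof of Theorem A

### Step 1: an equivariant family of Dirac operators

Choose $0\le\chi\in C_c^\infty(X)$ with $\sum_g\chi(g^{-1}m)=1$. Put
$$D_m=\sum_g\chi(g^{-1}m)\,u_gDu_g^*.$$
By (1), $m\mapsto D_m-D$ is a norm-smooth function with bounded self-adjoint values. Each $D_m$ is odd, and
$$D_m^\sharp=D_m,\qquad D_{gm}=u_gD_mu_g^*.$$
The norm of the derivative of $D_m-D$ is therefore $G$-invariant. By cocompactness it is bounded.

Moreover,
$$[D_m,a]=\sum_g\chi(g^{-1}m)\,u_g[D,\alpha_{g^{-1}}(a)]u_g^*. \tag{6}$$
Thus $\sup_{m,y}\|[D_m,\alpha_y(a)]\|<\infty$. If $D$ is first order, (6) commutes with $A^\circ$, because $u_g$ normalises $A^\circ$.

### Step 2: the two-point family

Let $\Lambda$ be the complexified exterior bundle of $X$. With parity and complex conjugation it has type $0$. Put
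$$\kappa(v)=v\wedge{}+\iota_v,\qquad \kappa'(v)=v\wedge{}-\iota_v.$$
These operators are odd and fixed by $\sharp$. They are respectively self-adjoint and skew-adjoint, and every $\kappa(v)$ anticommutes with every $\kappa'(w)$.

Let
$$K=L^2\big(X,\Lambda\boxtimes(H\boxtimes S)\big).$$
This space has type $n+d$. The algebra $A$ acts on $H$, and $U$ combines $u$ with the geometric action. Define
$$\partial=\sum_i\kappa'(e_i)\nabla_{e_i},\qquad \theta_\pm=(\kappa\pm c)/\sqrt2.$$
By (2),
$$\theta_\pm(v)^2=|v|^2,\qquad \theta_+(v)\theta_-(w)=-\theta_-(w)\theta_+(v),\qquad \theta_\pm(v)^\sharp=\theta_\mp(v). \tag{7}$$

For $x\in G$ let $V_x(m)=-\exp_m^{-1}(xo)$, the gradient of $\frac12\operatorname{dist}(\cdot,xo)^2$. Then $g_*V_x=V_{gx}$, and
$$|V_x(m)|=\operatorname{dist}(m,xo),\qquad |V_x-V_{x'}|\le\operatorname{dist}(xo,x'o),\qquad |\nabla V_x|\le C(1+|V_x|). \tag{8}$$
The first inequality holds because $\exp_m^{-1}$ is 1-Lipschitz in nonpositive curvature. The second is Hessian comparison, since cocompactness bounds the curvature below.

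Define
$$F_{x,y}=\partial+\Phi_{x,y},\qquad \Phi_{x,y}(m)=D_m+\theta_+(V_x(m))+\theta_-(V_y(m)).$$
The initial domain is the space $\mathcal C$ of compactly supported sections that are smooth for the graph norm of $D$.

These operators are essentially self-adjoint. First consider $\partial+D$. On each eigenspace of $D^2$ it is a Dirac-type operator on a complete manifold plus a bounded term, so it is essentially self-adjoint [Ch]. The difference $F_{x,y}-(\partial+D)$ is a locally bounded symmetric multiplication operator. Hence compactly supported vectors in $\operatorname{Dom}F_{x,y}^*$ lie in the domain of the closure of $F_{x,y}$. Cutoff functions whose gradients tend uniformly to zero show that such vectors are dense in the graph norm of $F_{x,y}^*$.

We now pass to closures. By (8) they differ by bounded operators, so they have a common domain. Equivariance and (7) give (F1). We also have
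$$F_{e,y}-F_{g,y}=\theta_+(V_e-V_g),\qquad [F_{e,y},a](m)=[D_m,a].$$
This proves (F2), and it proves (F4) when $D$ is first order.

### Step 3: compact resolvent

Write $F=F_{x,y}$, $\Phi=\Phi_{x,y}$ and $\rho=(|V_x|^2+|V_y|^2)^{1/2}$. Let $D_\bullet$ denote the fibrewise operator $m\mapsto D_m$. The three terms of $\Phi$ anticommute, so for $\xi\in\mathcal C$,
$$\|\Phi\xi\|^2=\|D_\bullet\xi\|^2+\|\rho\xi\|^2.$$
Since $\Phi$ anticommutes with $\kappa'$, the anticommutator of $\partial$ and $\Phi$ is $\sum_i\kappa'(e_i)\nabla_{e_i}\Phi$. By Step 1 and (8), its pointwise norm is at most $C'(1+\rho)$. Thus there is a constant $C''$, independent of $x$ and $y$, with
$$2\operatorname{Re}\langle\partial\xi,\Phi\xi\rangle\ge-\tfrac12\|\Phi\xi\|^2-C''\|\xi\|^2. \tag{9}$$
It follows that
$$\|F\xi\|^2+C''\|\xi\|^2\ge\|\partial\xi\|^2+\tfrac12\|D_\bullet\xi\|^2+\tfrac12\|\rho\xi\|^2. \tag{10}$$

Consider a subset of $\mathcal C$ bounded in the graph norm of $F$. Since $\rho$ is proper, its elements are uniformly small in $L^2$ outside a large ball. After multiplication by a cutoff function, both $\|D\xi\|$ and $\|\partial\xi\|$ remain bounded. The first bound lets us project, with uniformly small error, onto finitely many eigenspaces of $D^2$. This projection commutes with $\partial$. Gårding's inequality and Rellich's theorem then give precompactness. So each $F_{x,y}$ has compact resolvent.

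Finally, $\rho^2\ge\frac12\operatorname{dist}(xo,yo)^2$. By (10), $\|(F_{e,y}+i)^{-1}\|\to0$ as $y\to\infty$. This proves (F3), and Lemma 1 gives assertions (1) and (2).

### Step 4: the K-homology class

If $n+d$ is odd, we use the usual graded doubling with one Clifford generator throughout this step. Conjugation by (3) gives the regular representation and the operator $\partial+\Psi$, where $\Psi=\bigoplus_y\Phi_{y^{-1},e}$.

Let $\mathrm{Cl}$ be the complex Clifford bundle generated by the $\kappa(v)$, and let $\mathfrak C=C_0(X,\mathrm{Cl})$. We use Kasparov's elements
$$\beta=[\mathfrak C,\kappa(V_e)]\in KK(\mathbb C,\mathfrak C),\qquad [d_X]=[L^2(X,\Lambda),d+d^*]\in KK(\mathfrak C,\mathbb C).$$
Their product is $1\in KK(\mathbb C,\mathbb C)$ [K, §5]. Only this nonequivariant statement is needed.

With $\kappa$ acting by left multiplication, the formula for $\Psi$ defines an operator on the Hilbert $\mathfrak C$-module
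$$\mathcal E=C_0\big(X,\mathrm{Cl}\,\widehat\otimes\,\ell^2(G,H\boxtimes S)\big).$$
The resolvent of each $y$-block is a norm-continuous, compact-valued function of $m$. Its norm is at most $(1+\rho^2)^{-1/2}$, which tends to zero at infinity in $X\times G$. Commutators with $C_c(G,\mathcal A)$ are bounded by (6) and (8). So $(\mathcal E,\Psi)$ is an unbounded Kasparov module.

Kucerovsky's criterion [Ku, Theorem 13] shows that $\partial+\Psi$ represents $[\Psi]\otimes_{\mathfrak C}[d_X]$ once the following three conditions are checked.

- *Connection.* Let $s\in\mathcal E$ be smooth for the graph norm of $D$ and compactly supported in $X\times G$. The map $\eta\mapsto s\otimes\eta$ intertwines $d+d^*$ and $\partial+\Psi$, in the graded sense, up to a bounded operator. This follows from the Leibniz rule, since the principal symbols agree. The same holds for its adjoint.
- *Domain.* By (10), $\operatorname{Dom}(\partial+\Psi)\subset\operatorname{Dom}\Psi$.
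- *Positivity.* By (9), $2\operatorname{Re}\langle\Psi\xi,(\partial+\Psi)\xi\rangle\ge-C''\|\xi\|^2$.

We now deform $\Psi$ in two stages. First replace $(\theta_+,\theta_-)$ by
$$(\sin t\,\kappa+\cos t\,c,\ \ \cos t\,\kappa-\sin t\,c),$$
with $t$ going from $\pi/4$ to $0$. These remain anticommuting Clifford actions.

Next let $h_s(m)=\exp_o(s\exp_o^{-1}m)$, with $s$ going from $1$ to $0$. Replace $S$ by $h_s^*S$ and use the blocks
$$D_{h_s(m)}+c\big(V_{y^{-1}}(h_s(m))\big)+\kappa(V_e(m)).$$
Their squares are at least
$$\operatorname{dist}(h_s(m),y^{-1}o)^2+\operatorname{dist}(m,o)^2,$$
which is proper on $[0,1]\times X\times G$. In both stages the commutator bounds from (6) and (8) are uniform. The argument used for $(\mathcal E,\Psi)$ therefore shows that both are homotopies of Kasparov modules.

The endpoint is the external product of $\beta$ with $\bigoplus_y(D_o+c(\ell(y)))$. The latter is a bounded perturbation of $D_\ell$. Hence
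$$[\widehat D]=[D_\ell]\otimes\big(\beta\otimes_{\mathfrak C}[d_X]\big)=[D_\ell].\qquad∎$$

## 5. Proof of Theorem B

Trivialise $S\to\mathbb R^d$ by parallel transport, so that $G$ acts on $S_o$. Take $K=H\boxtimes S_o$ with the tensor product action, and put
$$F_{x,y}=D+c(yo-xo).$$
Invariance of $D$ and (2) give (F1). We have
$$F_{e,y}-F_{g,y}=c(go-o),\qquad [F_{e,y},a]=[D,a],\qquad F_{e,y}^2=D^2+|yo-o|^2.$$
So Lemma 1 applies, with (F4) when $D$ is first order. The unitary (3) carries $\widehat D$ to $D_\ell$.

**Summability.** Sum the following estimate over the eigenvalues $\lambda$ of $D$:
$$\sum_y(1+\lambda^2+|yo-o|^2)^{-(p+d)/2}\le C(1+\lambda^2)^{-p/2}.$$

**Finite type.** Put $B=A\rtimes_rG$. As a right $A$-module, $K$ is a finite sum of copies of $H$. Let $\mathcal K\subset K$ be the corresponding sum of copies of $QA^N$. By (5), the map $\delta_y\otimes\xi\mapsto\xi\otimes y$ identifies $\widehat H$ with $\mathcal K\otimes_AL^2(B,\tau)$ as a right module. The left action is $(ag)(\xi\otimes b)=aU_g\xi\otimes gb$. It preserves the finitely generated projective module $\mathcal K\otimes_AB$.

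**Orientation.** We iterate the twisted shuffle of [RD] along the lattice $\Gamma$. Suppress the factor in the opposite algebra, which plays no role in the boundary. For $t\in\Gamma$ put $a'=tat^{-1}$ and
$$h_t(a_0\otimes\dots\otimes a_k)=\sum_{j=0}^k(-1)^j\,a_0t^{-1}\otimes a_1'\otimes\dots\otimes a_j'\otimes t\otimes a_{j+1}\otimes\dots\otimes a_k.$$
This is the standard homotopy for an inner automorphism. If $\mathsf b$ is the Hochschild boundary, then
$$\mathsf bh_t+h_t\mathsf b=1-\operatorname{Ad}t.$$
Also, $h_t$ commutes with $\operatorname{Ad}s$ for $s\in\Gamma$. So it takes $\Gamma$-invariant cycles to $\Gamma$-invariant cycles.

Let $t_1,\dots,t_d$ be a basis of $\Gamma$, with translation vectors $v_1,\dots,v_d$. For a $G$-invariant orientation $w$, the chain $\widehat w=h_{t_1}\cdots h_{t_d}w$ is a cycle.

By (4), $t_i^{-1}[\widehat D,t_i]=c(v_i)$. This operator commutes with $C_c(\Gamma,\mathcal A)$. Consequently
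$$t_i^{-1}[\widehat D,t_iat_i^{-1}]t_i=[\widehat D,a]\qquad(a\in C_c(\Gamma,\mathcal A)).$$
Thus, after applying $\pi_{\widehat D}$, the operation $h_{t_i}$ inserts $c(v_i)$ in every position with alternating signs. Each $c(v_i)$ anticommutes with $[\widehat D,a]$ for $a\in\mathcal A$. Therefore
$$\begin{aligned}\pi_{\widehat D}(\widehat w)&=\binom{n+d}{d}\sum_{\sigma}\operatorname{sgn}(\sigma)\,c(v_{\sigma(1)})\cdots c(v_{\sigma(d)})\,\pi_{\widehat D}(w)\\&=\frac{(n+d)!}{n!}\det(v_1,\dots,v_d)\,c(e_1)\cdots c(e_d)\,\pi_{\widehat D}(w).\end{aligned}$$

By (5), the $H$-component of $\pi_{\widehat D}(w)$ on the fibre $y$ is $u_y\pi_D(\alpha_{y^{-1}}w)u_y^*=\gamma$. So $\pi_{\widehat D}(w)$ is $\gamma\otimes1$ for even $n$ and $1^{(1)}$ for odd $n$. Likewise, $c(e_1)\cdots c(e_d)$ is a nonzero multiple of $1\otimes\gamma_S$ for even $d$ and of $1^{(2)}$ for odd $d$.

In all four cases the product is a nonzero multiple of $\widehat\gamma$. Rescaling $\widehat w$ gives an orientation, which is strong if $w$ is. ∎

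## 6. Proof of Theorem C

The main step shows that the powers of a suitable central unitary have linearly growing commutators with $D$.

**Proposition 2.** *Let $(\mathcal B,\mathcal H,D,J)$ be a first order real triple of finite type on $B$. Let $z\in\mathcal B$ be a central unitary with $z^k\to0$ weakly on $\mathcal H$. Then*
$$\liminf_{k\to\infty}\|[D,z^k]\|/k>0.$$

*Proof.* Write $\mathcal H=QL^2(B,\tau)^N$, and let $P$ be the weak closure of $B$ on $L^2(B,\tau)$. Put
$$R=QM_N(B)Q,\qquad M=QM_N(P)Q.$$
Then $M$ is the commutant of the right action, and $R$ is weakly dense in $M$.

Let $Z$ be the left action of $z$. Finite type gives $Z\in R$. The first order condition gives $\omega_k:=Z^{-k}[D,Z^k]\in M$. Note that $Z$ need not be central in $M$, because the left and right actions of $z$ may differ.

**Step 1. If $r_1,\dots,r_m$ are orthogonal spectral projections of $Z$ whose central supports in $M$ have nonzero product, then $m\le N^2$.**

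That product is right multiplication by a nonzero central projection $q\in P$. We may choose $q$ so that $qP$ acts faithfully on the right.

The columns of $Q$ generate $\mathcal H$ as a right module. Applying $J$ gives vectors $\xi_1,\dots,\xi_N$ that generate it as a left module. Put
$$\eta_j=(r_j\xi_iq)_{i=1}^N\in(\mathcal Hq)^N.$$
Suppose that $\eta_jx=0$ with $x\in qP$. Since $z$ is central, $r_jx^\circ$ commutes with the left action. It kills every $\xi_i$, so it is zero. Hence $x^\circ$ vanishes on $\overline{Mr_j\mathcal H}\supset\mathcal Hq$, and $x=0$.

Thus $\eta_j$ is separating for $qP$, and $\overline{\eta_jP}\cong L^2(P)q$ as a right module. These $m$ modules are mutually orthogonal and lie in a submodule of $(L^2(P)q)^{N^2}$. Comparing von Neumann dimensions gives $m\tau(q)\le N^2\tau(q)$.

**Step 2. The eigenvalues of $Z$ are uniformly separated over a nonzero ideal.**

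For $f\in C(\mathbb T)$, let $I_f$ be the closed ideal of $R$ generated by $f(Z)$. Consider families $f_1,\dots,f_m$ with pairwise disjoint supports such that
$$I:=I_{f_1}\cap\dots\cap I_{f_m}\ne0.$$
The single function $1$ is such a family. The central support of $1_{\operatorname{supp}f_j}(Z)$ acts as the identity on $I_{f_j}$, so Step 1 gives $m\le N^2$. Fix a family with $m$ maximal. Let $\delta>0$ be a lower bound for the distances between distinct supports.

If $g_0,\dots,g_m\in C(\mathbb T)$ have pairwise disjoint supports, maximality gives
$$g_0(Z)\,R\,g_1(Z)\,R\cdots R\,g_m(Z)=0.$$
By weak density, applied to one factor at a time, the same holds with $M$ in place of $R$. Hence in every irreducible representation $\sigma$ of the C\*-algebra $M$, the spectrum of $\sigma(Z)$ has at most $m$ points.

If $\sigma(I)\ne0$, then $\sigma(f_j(Z))\ne0$ for every $j$. So the spectrum has exactly one point in each support, and
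$$\sigma(Z)=\sum_{j=1}^m\lambda_jE_j,\qquad|\lambda_i-\lambda_j|\ge\delta\quad(i\ne j),$$
with orthogonal projections $E_j$ summing to $1$.

**Step 3. If the proposition fails, the $\omega_k$ are uniformly bounded on $I$.**

Assume that $\liminf\|\omega_k\|/k=0$. We have $\omega_k=\sum_{s=0}^{k-1}Z^{-s}\omega_1Z^s$. For irreducible $\sigma$ with $\sigma(I)\ne0$, this gives
$$E_i\sigma(\omega_k)E_j=\Big(\sum_{s=0}^{k-1}(\lambda_j/\lambda_i)^s\Big)E_i\sigma(\omega_1)E_j.$$
For $i=j$ the scalar is $k$, so the assumption forces these blocks to vanish. For $i\ne j$ its modulus is at most $2/\delta$. Taking the supremum over all irreducible representations of $M$, we obtain
$$\|\omega_kx\|\le C\|x\|\quad(x\in I,\ k\ge1),\qquad C=2m^2\|\omega_1\|/\delta. \tag{11}$$

**Step 4. This contradicts compactness of the resolvent.**

The ideal $I$ has the form $QM_N(I_0)Q$ for a nonzero closed ideal $I_0\subset B$. Choose a positive $h\in I_0$ of norm one and a self-adjoint $h'\in\mathcal B$ with $\|h-h'\|<1/4$. Choose a real $\varphi\in C_c^\infty((1/2,\infty))$ that is nonzero at $\|h'\|$. Then $b=\varphi(h')$ is nonzero. It lies in $I_0$, since the image of $h'$ in $B/I_0$ has norm less than $1/4$.

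Fourier inversion and the bound $\|[D,e^{ith'}]\|\le|t|\,\|[D,h']\|$ show that $b$ preserves $\operatorname{Dom}D$. Hence $b^\circ$ does too. By faithfulness there is a nonzero vector $\xi\in b^\circ\operatorname{Dom}D\subset\operatorname{Dom}D$.

For $\eta\in QB^N$, the matrix $(\eta b)(\eta b)^*$ lies in $I$. An approximate unit $(x_\nu)$ of $I$ therefore satisfies $x_\nu\eta b\to\eta b$. By density, $x_\nu\xi\to\xi$. Now (11) gives
$$\|DZ^k\xi\|\le\|D\xi\|+\|\omega_k\xi\|\le\|D\xi\|+C\|\xi\|.$$
Since $D$ has compact resolvent, $\{Z^k\xi\}$ is precompact. But this sequence has constant nonzero norm and tends weakly to zero, a contradiction. ∎

*Proof of Theorem C.* The right action of $G$ on $L^2(A\rtimes_rG,\tau)$ is a multiple of the regular representation. Using $J$, we may therefore regard $\mathcal H$, with its left $G$-action, as a subrepresentation of $\ell^2(G)\otimes\ell^2$.

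**Growth.** Fix a unit vector $\xi\in\operatorname{Dom}D$. The Leibniz rule gives $\|Dg\xi\|\le C(1+|g|)$, where $|g|$ is word length. Let $\Pi_r$ be the spectral projection of $|D|$ for $[0,4C(1+r)]$, extended by zero on $\mathcal H^\perp$. Its rank is $O(r^p)$, and $\|\Pi_rg\xi\|\ge3/4$ whenever $|g|\le r$.

Choose $\eta\in\ell^2(G)\otimes\ell^2$, finitely supported in $G$, with $\|\eta-\xi\|<1/4$. By Cauchy–Schwarz there is a constant $C_\eta$ with
$$\sum_g|\langle g\eta,\zeta\rangle|^2\le C_\eta\|\zeta\|^2\quad\text{for all }\zeta.$$
Summing over an orthonormal basis of the range of $\Pi_r$ gives
$$\tfrac14\#\{g:|g|\le r\}\le\sum_g\|\Pi_rg\eta\|^2\le C_\eta\operatorname{rank}\Pi_r=O(r^p).$$
So $G$ has polynomial growth of degree at most $p$. By Gromov's theorem [G] it is virtually nilpotent. It therefore has a torsion-free nilpotent subgroup $G_0$ of finite index.

**Commutativity.** Suppose that $\alpha$ factors through a compact Lie group. The closure of the image of $G_0$ is a nilpotent compact Lie group, so its identity component is a torus. Replacing $G_0$ by a subgroup of finite index, we may assume that $[G_0,G_0]$ acts trivially on $A$.

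Put $B_0=A\rtimes_rG_0$. Coset representatives form a finite orthonormal basis of $A\rtimes_rG$ as a right $B_0$-module. Hence the triple restricted to $B_0$ is again real, first order and of finite type.

Suppose that $G_0$ is not abelian. The last nontrivial term of its lower central series contains a central commutator $z=[x,y]\ne e$. This element acts trivially on $A$, so it is central in $B_0$. It has infinite order, so $z^k\to0$ weakly on $\mathcal H$.

On the other hand, $z^{k^2}=[x^k,y^k]$, so $\|[D,z^{k^2}]\|=O(k)$. This contradicts Proposition 2. Hence $G_0$ is abelian. ∎

## 7. Sharpness and scope

**The first order condition cannot be dropped from Theorem C.** For any group of polynomial growth, word length on $\ell^2(G)$, with $J\delta_g=\delta_{g^{-1}}$, gives a finitely summable real triple of finite type.

**Finite type cannot be dropped either.** Take $A=\mathbb C$ and $K=\ell^2(G)\otimes\mathbb C^2$, with $U$ the left regular representation. Using the word metric, put
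$$J=\frac{\sigma_1+\sigma_3}{\sqrt2}\circ\mathrm{cc},\qquad F_{x,y}=\operatorname{dist}(x,\cdot)\,\sigma_1+\operatorname{dist}(y,\cdot)\,\sigma_3.$$
Lemma 1 gives a first order real triple of KO-dimension $7$. It is finitely summable whenever $G$ has polynomial growth.

**What is not claimed.** Theorem A makes no assertion about orientations. I have not treated the second, twisted-invariant real structure of [RD].

I also do not claim that the second order condition $[[D,a],J[D,b]J^{-1}]=0$ is preserved. Although this is stated in [RD], it fails already for the noncommutative torus. For its generators $U$ and $V$, the operators $[\widehat D,U]$ and $\widehat J[\widehat D,V]\widehat J^{-1}$ are nonzero multiples of $U\sigma_1$ and $(V^*)^\circ\sigma_2$. They are invertible and anticommute, while the triple on the circle does satisfy the condition.
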